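\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exponentially long $L^2$ stability of Hartree ground states]
{Exponentially long orbital stability of ground states for short-range Hartree equations at the $L^2$ level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hartree equation
\[
iu_t+\Delta u=(w*|u|^2)u
\]
in dimension $d\ge3$ with a short-range kernel, such as the attractive Yukawa potential. We show that a solution starting within $\delta$ of the set of ground states in $H^s$, $0\le s<1$, stays near that set for a time $\exp(c\delta^{-\theta})$. The perturbation is otherwise arbitrary, and no spectral hypothesis is needed. Under the usual coercivity inequality, the distance grows at most like a power of $\log t$. For these equations, this replaces the polynomial instability bounds that Colliander, Keel, Staffilani, Takaoka and Tao obtained for power nonlinearities by logarithmic ones, down to $s=0$.
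\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}

We study the Hartree equation
\begin{equation}\label{H}
\begin{cases}
iu_t+\Delta u=(w*|u|^2)u=:F(u),\quad (t,x)\in\R\times\R^d,\\
u|_{t=0}=u_0\in L^2(\R^d),
\end{cases}
\end{equation}
with $d\ge3$. Our aim is to determine how long a ground state survives a perturbation that has small mass but possibly infinite energy.

Equation \eqref{H} is the mean-field model for bosons with pair potential $w$; see \cite{FL}. Throughout, $w$ is real and even, and
\begin{equation}\label{W}
w\in L^{p_1}\cap L^{p_2},\qquad 1\le p_1<\tfrac d2<p_2<\infty,\qquad p_2\ge2 .
\end{equation}
The first exponent expresses decay faster than $|x|^{-2}$, and the second makes the equation $L^2$-subcritical. Examples are all bounded integrable kernels and the screened Newtonian (Yukawa) kernel $w=-e^{-|x|}/|x|$ on $\R^3$.

The problem \eqref{H} is globally well posed in $L^2$. The flow conserves the mass $M(u)=\|u\|_2^2$ and, for $H^1$ data, the energy
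\[
E(u)=\frac12\int|\nabla u|^2\,dx+\frac14\int(w*|u|^2)|u|^2\,dx .
\]
We fix a mass $m>0$ such that
\begin{equation}\label{neg}
I(m):=\inf\{E(f):f\in H^1,\ M(f)=m\}<0 .
\end{equation}
If $w\le0$ and $w\not\equiv0$, this holds for every large $m$. The \emph{ground states} are the minimizers in \eqref{neg}. They form a nonempty set $\G$, and each $\varphi\in\G$ generates a standing wave $e^{i\omega t}\varphi$ with $\omega>0$; see Appendix~\ref{app}.

By the method of Cazenave and Lions \cite{CL}, $\G$ is orbitally stable in $H^1$ for all time; see also \cite{FL}. Weinstein \cite{We} made this type of stability quantitative through a coercivity inequality. For the Yukawa kernel, uniqueness and $H^1$ stability of ground states are treated in the recent preprint \cite{Yu}. All these arguments rely on conservation of energy. They give nothing for perturbations that are small only in $L^2$, where the local theory alone yields a stability time of order $\log(1/\delta)$.

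Stability below the energy space was investigated by Colliander, Keel, Staffilani, Takaoka and Tao. For the cubic NLS on the line and $0\le s<1$, they proved in \cite{CKSTT1} that a perturbation of size $\delta$ in $H^s$ stays of size $O(t^{1-s+}\delta)$ for $1\le t\ll\delta^{-1/(1-s+)}$. For general $L^2$-subcritical powers and $s$ close to $1$, they proved in \cite{CKSTT2} that the solution stays bounded in $H^s$ for a time $\delta^{-C}$. They left open a bound $(1+|t|)^C\delta$ for the distance to the ground states, as well as the case of small $s$.

For integrable equations much more is known. Merle and Vega \cite{MV} proved the $L^2$ stability of KdV solitons. Mizumachi and Pelinovsky \cite{MP} did so for the cubic NLS, and Koch and Tataru \cite{KT} treated its multisolitons. These proofs use the Miura or B\"acklund transformation. To our knowledge, no bound beyond polynomial times has been obtained for a non-integrable Schr\"odinger equation under general perturbations of infinite energy.

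\subsection{Main results}

Let $\theta=\theta(d,p_1,p_2)\in(0,1)$ be the exponent fixed in \eqref{theta} below. For $d=3$ and $w\in L^1\cap L^2$, which includes the Yukawa kernel, one can take $\theta=2/5$.

\begin{theorem}[Exponentially long stability]\label{main1}
Assume \eqref{W} and \eqref{neg}, and let $0\le s<1$. For every $\eps>0$ there exist $c,\delta_0>0$ with the following property. If $\dist_{H^s}(u_0,\G)<\delta\le\delta_0$, then the solution of \eqref{H} satisfies
\[
\dist_{H^s}(u(t),\G)\le\eps\qquad\text{for all }|t|\le\exp(c\delta^{-\theta}).
\]
\end{theorem}

Theorem~\ref{main1} requires neither uniqueness nor nondegeneracy of the ground state, and it allows internal modes and resonances. When Weinstein's inequality is available, the estimate becomes linear in $\delta$ up to a logarithm.

\begin{theorem}[Logarithmic bound on the instability]\label{main2}
Assume in addition that $\G$ is a single orbit under phase rotations and translations, and that
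\begin{equation}\label{coer}
\dist_{H^1}(f,\G)^2\lesssim E(f)-I(m)
\end{equation}
for all $f$ of mass $m$ in an $H^1$ neighborhood of $\G$. Then there exist $C,c,\delta_0>0$ such that $\dist_{H^s}(u_0,\G)<\delta\le\delta_0$ implies
\[
\dist_{H^s}(u(t),\G)\le C\delta\Bigl(\log\frac{2+|t|}{\delta}\Bigr)^{1/\theta}
\qquad\text{for all }|t|\le\exp(c\delta^{-\theta}).
\]
\end{theorem}

\begin{remark}
We do not prove stability for all time, which remains open for \eqref{H}. The proof also does not cover the unscreened Coulomb kernel or the power nonlinearities of \cite{CKSTT2}. It needs the decay in \eqref{W} to obtain a time-integrable dispersive bound, and it needs the nonlinearity to be a polynomial.
\end{remark}

\subsection{Outline of the proof}

As in the $I$-method of \cite{CKSTT1,CKSTT2}, we follow the energy of a frequency truncation $P_{\le N}u$. We control its increment over the whole time interval at once, by a long-time Strichartz estimate. Such estimates are due to Dodson \cite{D1}. Near a soliton, they were combined with local smoothing and a truncated energy by Dodson \cite{D2} for the mass-critical NLS, and by Ma, Miao and Zheng \cite{MMZ} for the mass-critical Hartree equation. From these works we take the use of local smoothing for terms with two low frequencies, and the fact that the energy increment is quadratic in the high frequencies.

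Two obstacles remain in our setting. First, we have no virial estimate, and the distance to the soliton is not known to be square integrable in time. Second, the usual induction passes from frequency $N/3$ to frequency $N$ with a fixed gain. It leaves an error $N^{-C}\sqrt T$ on a time interval of length $T$, so it reaches only polynomial times.

\subsubsection*{Persistent and transient high frequencies.}
We measure $u$ on unit time intervals in a norm for which the Duhamel operator has a summable kernel. The main estimate says that the size of $P_{>N}u$ on $[j,j+1)$ is at most
\begin{equation}\label{split}
Ce^{-(N/N_0)^\theta}+\beta_j,\qquad \sum_j\beta_j^2\lesssim\delta^2 .
\end{equation}
The first term accounts for the Fourier tail of the soliton and of anything bound to it. It is tiny, but it need not decay in time. The second term accounts for the rough perturbation. It need not decay in $N$, but it is square summable in time.

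The exponential decay in $N$ comes from a superlinear nonlinear estimate, which is available because $p_1<d/2$. That estimate cannot be applied naively to the transient part. We separate the two regimes by a stopping rule in frequency, chosen anew on each unit interval.

Three auxiliary devices are known. Sums of Lebesgue spaces are a standard way to make the dispersive kernel integrable; see for instance \cite{Sch}. Duhamel's formula from $t=-\infty$ is used to gain regularity in \cite{Tao}. Absorption of an integrable kernel in both $L^\infty_t$ and $L^2_t$ also appears in \cite{SZ}, for the low frequencies of a minimal blowup solution.

\subsubsection*{Truncated energy.}
From \eqref{split} we deduce that, up to time $T$,
\[
|E(P_{\le N}u(t))-E(P_{\le N}u(0))|\lesssim N^2\bigl(\delta^2+Te^{-cN^\theta}\bigr).
\]
We take $N\sim(\log(T/\delta))^{1/\theta}$. As long as $N\delta$ is small, the variational characterization of $\G$ then keeps the solution near $\G$.

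\subsection{Organization of the paper}

Section~\ref{sec2} collects the linear and trilinear estimates. Section~\ref{sec3} reduces both theorems to an a priori estimate, Theorem~\ref{apriori}. The long-time Strichartz estimate is proved in Section~\ref{sec4}, and the truncated energy is estimated in Section~\ref{sec5}. Section~\ref{sec6} completes the proof. Appendix~\ref{app} contains the variational facts about $\G$.

\section{Notation and useful lemmas}\label{sec2}

\subsection{Notation}

Implicit constants may depend on $d,w,m,s$ and on the exponents below. Any other dependence is shown by a subscript. We write $(f,g)=\operatorname{Re}\int f\bar g$. Every solution considered has $\|u\|_2\le\sqrt m+1$.

Put $\mu_0=1/(2p_2)$ and choose $\mu\in(1/d,1/(2p_1))$. Define
\[
\frac1{r_0}=\frac12-\mu_0,\qquad \frac1r=\frac12-\mu,\qquad q=\frac2{d\mu_0}.
\]
Then $2<r_0<\frac{2d}{d-2}<r<\infty$ and $q>2$, and the pair $(q,r_0)$ is Schr\"odinger admissible. Fix $\alpha,\theta\in(0,1)$ with
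\begin{equation}\label{theta}
(2+\alpha)\mu\le\frac1{p_1},\qquad \alpha\le q-2,\qquad 3^\theta<1+\alpha .
\end{equation}
For $d=3$, $p_1=1$, $p_2=2$, one admissible choice is $r_0=4$, $r=8$, $q=8/3$, $\alpha=2/3$, $\theta=2/5$.

Let $X=L^{r_0}+L^r$, with dual $X'=L^{r_0'}\cap L^{r'}$. For $j\in\Z$ let $J_j=[j,j+1)$, and set
\[
A_j(f)=\|f\|_{L^q(J_j;X)},\quad A_j^*(f)=\|f\|_{L^{q'}(J_j;X')},\quad
Z_j(f)=\sup_\Omega\|f\|_{L^2(J_j\times\Omega)} .
\]
Here $\Omega$ runs over the unit lattice cubes of $\R^d$. By H\"older's inequality, $Z_j\lesssim A_j$.

For $N\ge1$, $P_{\le N}$ is the sharp Fourier projection onto $[-N,N]^d$, and $P_{>N}=1-P_{\le N}$. By the theorem of M.~Riesz, these operators are bounded on $X$ and on $X'$, uniformly in $N$.

\subsection{Linear estimates}

Fix $\rho\in(1,d\mu)$. Let $\kappa_j=(1+j)^{-\rho}$ for $j\ge0$, and $\kappa_j=0$ for $j<0$. Then $\kappa\in\ell^1(\Z)$ and $\|\kappa\|_{\ell^1}\ge1$. Write
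\[
\D H(t)=\int_{-\infty}^te^{i(t-\tau)\Delta}H(\tau)\,d\tau .
\]

\begin{lemma}\label{linear}
There is $\nu>0$ such that, if the sequence $A^*(H)=(A_j^*(H))_j$ is bounded, then for all $j\in\Z$ and $N\ge1$,
\begin{equation}\label{lin1}
A_j(\D H)\lesssim(\kappa*A^*(H))_j,\qquad
Z_j(P_{>N}\D H)\lesssim N^{-\nu}(\kappa*A^*(H))_j .
\end{equation}
Moreover,
\begin{equation}\label{lin2}
\|A_j(e^{it\Delta}h)\|_{\ell^2_j}\lesssim\|h\|_2,\qquad
\Bigl\|\int e^{-i\tau\Delta}H(\tau)\,d\tau\Bigr\|_2\lesssim\|A_j^*(H)\|_{\ell^2_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be supported in $J_i$. If $|j-i|\le1$, use the Strichartz estimate for $(q,r_0)$; see \cite{Caz}. Otherwise use the dispersive estimate $\|e^{it\Delta}\|_{L^{r'}\to L^r}\lesssim|t|^{-d\mu}$. This gives
\begin{equation}\label{offdiag}
A_j(\D H)\lesssim(1+|j-i|)^{-d\mu}A_i^*(H),
\end{equation}
and the left side vanishes for $j<i$. Summing over $i$ proves the first bound in \eqref{lin1}. The estimate \eqref{offdiag} also holds when the time integral is taken over all of $\R$, so \eqref{lin2} follows by the $TT^*$ argument.

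The local smoothing estimate \cite{CS} states that
\[
\|e^{it\Delta}P_{>N}h\|_{L^2(\R\times\Omega)}\lesssim N^{-1/2}\|h\|_2 .
\]
Combined with the dual Strichartz estimate, it gives $Z_j(P_{>N}\D H)\lesssim N^{-1/2}A_i^*(H)$. When $i=j$ we also use the Christ--Kiselev lemma \cite{CK}, which applies because $q'<2$. A geometric mean of this bound and \eqref{offdiag} gives the second bound in \eqref{lin1}, with $\nu=\frac12(1-\frac\rho{d\mu})$.
\end{proof}

\subsection{Nonlinear estimates}

Set $\T(f_1,f_2,f_3)=(w*(f_1\bar f_2))f_3$, so that $F(u)=\T(u,u,u)$.

\begin{lemma}\label{tri}
Let $(a,b,c,e)$ be any permutation of $(1,2,3,4)$, and let $\beta\in\{0,\alpha\}$. Then
\begin{equation}\label{form}
|(\T(f_1,f_2,f_3),f_4)|\lesssim\|f_a\|_X\|f_b\|_X\|f_c\|_X^\beta\|f_c\|_2^{1-\beta}\|f_e\|_2 .
\end{equation}
The constant is a multiple of $\|w\|_{p_1}+\|w\|_{p_2}$. Consequently, for any permutation $(a,b,c)$ of $(1,2,3)$,
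\begin{equation}\label{trij}
A_j^*(\T(f_1,f_2,f_3))\lesssim A_j(f_a)\,A_j(f_b)^\beta\,
\|f_b\|_{L^\infty(J_j;L^2)}^{1-\beta}\|f_c\|_{L^\infty(J_j;L^2)} .
\end{equation}
\end{lemma}

\begin{proof}
The inequalities of H\"older and Young give
\begin{equation}\label{young}
|(\T(f_1,f_2,f_3),f_4)|\le\|w\|_p\prod_{i=1}^4\|f_i\|_{a_i}
\quad\text{if }a_i\ge2,\ \ \frac1p=\sum_{i=1}^4\Bigl(\frac12-\frac1{a_i}\Bigr)\le1 .
\end{equation}
Any $f\in X$ can be written as $f1_U+f1_{U^c}$ with $\|f1_U\|_{r_0}+\|f1_{U^c}\|_r\lesssim\|f\|_X$. Indeed, if $f=g_0+g_1$, take $U=\{|g_0|\ge|g_1|\}$.

Split $f_a,f_b,f_c$ in this way, and interpolate each piece of $f_c$ with $L^2$. In every resulting term, $1/p$ lies between $2\mu_0=1/p_2$ and $(2+\alpha)\mu\le1/p_1$. This proves \eqref{form}. Then \eqref{trij} follows by duality and H\"older's inequality in time, since $(1+\alpha)/q\le1/q'$.
\end{proof}

By \eqref{young}, $\|\T(f_1,f_2,f_3)\|_{r_0'}$ is bounded by the $L^{r_0}$ norm of any one factor times the $L^2$ norms of the other two. Since $q'<q$, the standard contraction argument \cite{Ts,Caz} gives a global solution $u\in C(\R;L^2)$ with conserved mass. On each unit interval,
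\begin{equation}\label{local}
A_j(u)+A_j^*(F(u))\lesssim1,
\end{equation}
and any two solutions satisfy
\begin{equation}\label{lip}
\|u(t)-\tilde u(t)\|_2\le C_L\|u(t_0)-\tilde u(t_0)\|_2\qquad\text{for }|t-t_0|\le1,
\end{equation}
with a constant $C_L\ge1$.

Since $p_2\ge2$, the map $F$ is bounded and continuous from $L^2$ to $L^a$, where $1/a=1/2+1/p_2$. By Bernstein's inequality, $P_{\le N}u$ is therefore $C^1$ in time with values in every $H^k$, and
\begin{equation}\label{vt}
\|\partial_tP_{\le N}u\|_2\lesssim N^2+N^{d/p_2}\lesssim N^2 .
\end{equation}

The terms of $F$ that contain a distinguished factor $y$ exactly once are collected in
\[
\B(f,g;y)=\T(f,g,y)+\T(f,y,g)+\T(y,f,g).
\]

\begin{lemma}[Two low frequencies]\label{lowlow}
Let $u$ solve \eqref{H} on $J_j$, and let $v=P_{\le K}u$. For every $\eta>0$,
\[
A_j^*(\B(v,v;y))\le\eta A_j(y)+C(K,\eta)Z_j(y).
\]
\end{lemma}

\begin{proof}
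By \eqref{vt}, both $v$ and $v_t$ are bounded in $H^d$ by a constant depending on $K$. Sobolev embedding on each $J_j\times\Omega$ gives
\[
\sum_\Omega\|v\|_{L^\infty(J_j\times\Omega)}^2\lesssim_K1 .
\]
For $\lambda>0$, let $U$ be the union of the cubes on which this supremum exceeds $\lambda$. There are $O_K(\lambda^{-2})$ of them, and $\|v(t)1_{U^c}\|_r\lesssim\lambda^{2\mu}$.

By \eqref{trij} with $\beta=\alpha$, replacing $v$ by $v1_U$ in $\B(v,v;y)$ causes an error $O(\lambda^{2\mu\alpha})A_j(y)$. By \eqref{trij} with $\beta=0$, replacing $w$ by $w1_{\{|x|\le R\}}$ causes an error $o(1)A_j(y)$ as $R\to\infty$. Choose $\lambda$ and $R$ so that the total error is at most $\eta A_j(y)$.

The remaining expression involves $y$ only on the $R$-neighborhood $U_R$ of $U$. Apply \eqref{form} with one factor $v1_U$ in $X$, where its norm is $O_K(1)$, and with $y1_{U_R}$ in $L^2$. As $q'<2$, the result is $O_K(\|y\|_{L^2(J_j\times U_R)})$. This is at most $C(K,\eta)Z_j(y)$, because $U_R$ is covered by a number of cubes depending only on $K,\lambda,R$.
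\end{proof}

\section{Reduction of the proof}\label{sec3}

Both theorems follow from an estimate for solutions that are already known to remain in a fixed $L^2$ neighborhood of $\G$.

\begin{theorem}\label{apriori}
There exist $\eps_1>0$ and $N_1\ge1$ with the following property. Let $\varphi\in\G$ and $\|u_0-\varphi\|_{H^s}\le\delta\le1/e$. Let $n\ge1$ be an integer such that
\begin{equation}\label{near}
\dist_{L^2}(u(t),\G)\le\eps_1\qquad\text{for }0\le t\le n .
\end{equation}
Set $N=N_1(\log(n/\delta))^{1/\theta}$ and $v=P_{\le N}u$. Then, for $0\le t\le n$,
\begin{gather}
\|v(0)-\varphi\|_{H^1}\lesssim N\delta,\qquad |E(v(t))-E(v(0))|\lesssim N^2\delta^2,\label{ap1}\\
\|u(t)-v(t)\|_2\lesssim\delta,\qquad \|u(t)-v(t)\|_{H^s}\lesssim N^s\delta .\label{ap2}
\end{gather}
\end{theorem}

\begin{proof}[Theorem \ref{apriori} implies Theorem \ref{main1}]
By complex conjugation it suffices to treat $t\ge0$. We may assume $\eps\le\eps_1/C_L$. Let $\eta\in(0,1)$ be a small number, to be chosen depending on $\eps$, and put $c=\frac12(\eta/N_1)^\theta$. If $\delta$ is small enough, then $\delta\le\eps$ and
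\begin{equation}\label{Ndelta}
N\delta\le\eta\qquad\text{for all integers }1\le n\le2\exp(c\delta^{-\theta}).
\end{equation}

For these $n$ we prove by induction that $\dist_{H^s}(u(t),\G)\le\eps$ on $[0,n]$. Suppose this is known on $[0,n-1]$. Since $\G$ is invariant under the flow, \eqref{lip} gives \eqref{near}. By \eqref{ap1}, \eqref{Ndelta} and conservation of mass,
\[
E(v(t))\le I(m)+C\eta,\qquad M(v(t))\le m+C\eta\qquad(0\le t\le n).
\]
Lemma~\ref{var} shows that $\dist_{H^1}(v(t),\G)$ is bounded by a quantity that depends only on $\eta$ and tends to zero with it. By \eqref{ap2}, $\|u(t)-v(t)\|_{H^s}\lesssim\eta$. The induction therefore closes once $\eta$ is small enough.
\end{proof}

\begin{proof}[Theorem \ref{apriori} implies Theorem \ref{main2}]
Run the preceding argument with a fixed small $\eps$. For $t\ge0$ in the stated range, take $n=\max(1,\lceil t\rceil)$. Then Theorem~\ref{apriori} applies, and $D:=\dist_{H^1}(v(t),\G)$ is small.

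All elements of $\G$ have the same frequency $\omega$, so they are critical points of $S=E+\frac\omega2M$. By \eqref{ap2} and conservation of mass, $M(v(t))-M(v(0))=O(\delta^2)$. Together with \eqref{ap1} and $S'(\varphi)=0$, this gives
\[
S(v(t))-S(\varphi)\lesssim N^2\delta^2 .
\]
Choose $\lambda=1+O(\delta)$ such that $\lambda v(t)$ has mass $m$. Since $S'$ vanishes on $\G$, we have $S(\lambda v(t))-S(v(t))=O(\delta(D+\delta))$. Hence \eqref{coer} yields
\[
D^2\lesssim\delta^2+S(\lambda v(t))-S(\varphi)\lesssim N^2\delta^2+\delta D .
\]
Thus $D\lesssim N\delta$, and \eqref{ap2} completes the proof.
\end{proof}

\section{Long-time Strichartz estimates}\label{sec4}

Let $\eps_0\in(0,1)$ be a small constant. Since $\G$ is bounded in $H^1$, we can choose $K=K(\eps_0)\ge1$ such that $\|P_{>K}\varphi\|_2\le\eps_0/2$ for all $\varphi\in\G$. We put $\eps_1=\eps_0/2$. Then \eqref{near} implies
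\begin{equation}\label{small}
\|P_{>K}u(t)\|_2\le\eps_0\qquad\text{for }0\le t\le n .
\end{equation}

\begin{theorem}[Long-time Strichartz estimate]\label{LTS}
Let $\eps_0$ be sufficiently small, and let $N_0\ge K$ be sufficiently large depending on $K$. Let $u_0=\varphi+h$ with $\varphi\in\G$ and $\|h\|_2\le1$, and assume \eqref{near}. Then, for every $N\ge1$,
\begin{equation}\label{lts}
\Bigl(\sum_{j=0}^{n-1}A_j(P_{>N}u)^2+A_j^*(P_{>N}F(u))^2\Bigr)^{1/2}
\lesssim_K\|h\|_2+\sqrt n\,e^{-(N/N_0)^\theta}.
\end{equation}
In addition,
\begin{equation}\label{tail}
\|P_{>N}\varphi\|_{H^1}\lesssim e^{-(N/N_0)^\theta}.
\end{equation}
\end{theorem}

In this section, constants without a subscript are independent of $\eps_0$, $K$ and $N_0$. No constant depends on $n$, $N$ or $j$.

We \emph{redefine} $u$ for negative times by setting $u(t)=e^{i\omega t}\varphi$ for $t<0$. Then $u$ solves \eqref{H} on every $J_j$ and has a jump equal to $h$ at $t=0$. The bound \eqref{local} holds for every $j$, and \eqref{small} holds for all $t\le n$. Put
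\[
f_j(N)=A_j^*(P_{>N}F(u)).
\]
By \eqref{local}, $f_j(N)\le C_0$ for some constant $C_0$. We compare $f_j(N)$ with the envelope
\[
\psi(N)=C_0\exp\bigl(3-(N/N_0)^\theta\bigr),
\]
which satisfies $\psi(N)\ge C_0$ for $N\le3N_0$. The main step is the following estimate on a single time interval.

\begin{lemma}[Estimate on a unit interval]\label{step}
Let $j<n$ and $B,g\ge0$. Suppose that, for all $L\ge1$,
\begin{equation}\label{hyp}
A_j(P_{>L}u)\lesssim\psi(L)+B+g,\qquad Z_j(P_{>L}u)\lesssim L^{-\nu}(\psi(L)+B)+g .
\end{equation}
Then, for all $N\ge3N_0$,
\begin{equation}\label{concl}
f_j(N)\le\bigl(C\eps_0^{1-\alpha}+C_KN_0^{-\nu}\bigr)(\psi(N)+B)+C_Kg .
\end{equation}
\end{lemma}

We postpone its proof and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{LTS}]
Write Duhamel's formula from a negative integer time $t_0$. The $A_j$ norm of $e^{i(t-t_0)\Delta}u(t_0)$ equals $A_{j-t_0}(e^{it\Delta}\varphi)$, which tends to zero as $t_0\to-\infty$ by \eqref{lin2}. Hence, on each $J_j$,
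\begin{equation}\label{duh}
u=1_{\{t\ge0\}}e^{it\Delta}h-i\D F(u).
\end{equation}
Define
\[
g_j=A_j(1_{\{t\ge0\}}e^{it\Delta}h),\qquad b_j=\sup_{N\ge1}\bigl(f_j(N)-\psi(N)\bigr)_+ .
\]
Then $\|g\|_{\ell^2}\lesssim\|h\|_2$ and $0\le b_j\le C_0$.

Apply $P_{>L}$ to \eqref{duh}, and use \eqref{lin1} together with $f_i(L)\le\psi(L)+b_i$. This proves \eqref{hyp} with $B=(\kappa*b)_j$ and $g=g_j$. Now choose $\eps_0$, and then $N_0$, so that the first coefficient in \eqref{concl} is at most $\gamma:=(2\|\kappa\|_{\ell^1})^{-1}\le\frac12$. Frequencies $N\le3N_0$ do not contribute to $b_j$. Therefore Lemma~\ref{step} gives
\[
b_j\le\gamma(\kappa*b)_j+C_Kg_j\qquad\text{for all }j<n .
\]
The sequence $\kappa$ is supported on nonnegative indices, so this inequality can be iterated on $\{j<n\}$. Since $b$ is bounded and $\|\gamma\kappa\|_{\ell^1}=\frac12$, we obtain
\[
b_j\le C_K\sum_{l\ge0}\bigl((\gamma\kappa)^{*l}*g\bigr)_j\qquad(j<n).
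\]
It follows that $b_j=0$ for $j<0$, and that $\|b\|_{\ell^2(j<n)}\lesssim_K\|h\|_2$. Now \eqref{lts} follows from $f_j(N)\le\psi(N)+b_j$ and \eqref{hyp}.

Finally, $b_{-1}=0$ means that $\|P_{>N}F(\varphi)\|_{X'}\le\psi(N)$. We have $(-\Delta+\omega)\varphi=-F(\varphi)$ with $\omega>0$, and $X'\subset L^{r_0'}\subset H^{-1}$. This proves \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Put $\beta=B+g$. Introduce the frequency levels
\[
\ell_0=K,\qquad \ell_k=\min(kN_0,N/3)\quad(k\ge1),
\]
and set $v_k=P_{\le\ell_k}u$. Let $k_*$ be the least $k\ge1$ for which
\[
\ell_k=N/3\qquad\text{or}\qquad\psi(\ell_k)\le\beta .
\]
Write $v_*=v_{k_*}$ and $y=u-v_*$. Since $\ell_{k_*}\le N/3$, we have $P_{>N}F(v_*)=0$. Hence
\begin{equation}\label{dec}
P_{>N}F(u)=P_{>N}\mathcal R+P_{>N}\B(v_0,v_0;y)+\sum_{k=1}^{k_*}P_{>N}\B_k .
\end{equation}
Here $\mathcal R$ is the sum of the terms of $F(v_*+y)$ that contain $y$ at least twice, and
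\[
\B_k=\B(v_k-v_{k-1},v_k;y)+\B(v_{k-1},v_k-v_{k-1};y).
\]
By \eqref{small}, the functions $y$ and $v_k-v_{k-1}$ have $L^2$ norm at most $\eps_0$.

We record one inequality for the envelope. The function $x^\theta-(x-2\ell)^\theta$ decreases in $x$ for $x\ge3\ell$. Therefore
\begin{equation}\label{shift}
\psi(N-2\ell)\le\psi(N)\exp\bigl((3^\theta-1)(\ell/N_0)^\theta\bigr)\qquad\text{for }0\le\ell\le N/3 .
\end{equation}

\textbf{The term $\mathcal R$.}
By \eqref{trij},
\[
A_j^*(\mathcal R)\lesssim\min\bigl(\eps_0A_j(y),\ \eps_0^{1-\alpha}A_j(y)^{1+\alpha}\bigr).
\]
If $\psi(\ell_{k_*})\le\beta$, then $A_j(y)\lesssim\beta$ by \eqref{hyp}, and we use the first bound. Otherwise $\ell_{k_*}=N/3$ and $A_j(y)\lesssim\psi(N/3)$. We then use the second bound, noting that $\psi(N/3)^{1+\alpha}\lesssim\psi(N)$ because $1+\alpha>3^\theta$. In both cases,
\begin{equation}\label{t1}
A_j^*(\mathcal R)\lesssim\eps_0^{1-\alpha}(\psi(N)+\beta).
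\end{equation}

\textbf{The terms $\B_k$.}
The two factors other than $y$ have Fourier support in $[-\ell_k,\ell_k]^d$. Inside $P_{>N}\B_k$ we may thus replace $y$ by $P_{>N-2\ell_k}y$. This equals $P_{>N-2\ell_k}u$, because $N-2\ell_k\ge N/3\ge\ell_{k_*}$. By \eqref{hyp} and \eqref{shift},
\[
A_j(P_{>N-2\ell_k}u)\lesssim e^{(3^\theta-1)k^\theta}(\psi(N)+\beta).
\]
For $2\le k\le k_*$, the minimality of $k_*$ gives $\ell_{k-1}=(k-1)N_0$ and $\beta<\psi(\ell_{k-1})$. Hence \eqref{hyp} yields
\[
A_j(v_k-v_{k-1})\lesssim A_j(P_{>\ell_{k-1}}u)\lesssim e^{-(k-1)^\theta}.
\]
For $k=1$ the same bound follows from \eqref{local}. Using the superlinear case of \eqref{trij}, we get
\begin{equation}\label{t2}
\begin{aligned}
\sum_{k=1}^{k_*}A_j^*(P_{>N}\B_k)
&\lesssim\eps_0^{1-\alpha}(\psi(N)+\beta)\sum_{k\ge1}e^{(3^\theta-1)k^\theta-\alpha(k-1)^\theta}\\
&\lesssim\eps_0^{1-\alpha}(\psi(N)+\beta).
\end{aligned}
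\end{equation}
The series converges because $\alpha>3^\theta-1$.

\textbf{The term $\B(v_0,v_0;y)$.}
As above, we may replace $y$ by $P_{>N-2K}u$. We have $N-2K\ge N_0$, and $\psi(N-2K)\lesssim\psi(N)$ by \eqref{shift}. Lemma~\ref{lowlow} with $\eta=\eps_0$ and \eqref{hyp} give
\begin{equation}\label{t3}
A_j^*(P_{>N}\B(v_0,v_0;y))\lesssim\eps_0(\psi(N)+\beta)+C_K\bigl(N_0^{-\nu}(\psi(N)+B)+g\bigr).
\end{equation}
Inserting \eqref{t1}--\eqref{t3} into \eqref{dec} proves \eqref{concl}.
\end{proof}

We also need to bound the high frequencies at a fixed time. Here the usual induction on frequency is enough.

\begin{corollary}\label{Hs}
After decreasing $\eps_0$ and increasing $N_0$ if necessary, the following holds in the setting of Theorem~\ref{LTS}. If $u_0\in H^s$ with $0\le s<1$, then for $N\ge N_0$ and $0\le t\le n$,
\[
\|P_{>N}u(t)\|_{H^s}\lesssim_K\|P_{>N}u_0\|_{H^s}+N^s\bigl(\|h\|_2+\sqrt n\,e^{-(N/N_0)^\theta}\bigr).
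\]
\end{corollary}

\begin{proof}
All $\ell^2$ norms in $j$ are taken over $0\le j<n$. Let $Y(L)=\|f_j(L)\|_{\ell^2}$. Duhamel's formula from time zero and Lemma~\ref{linear} give
\begin{align}
\sup_{0\le t\le n}\|P_{>L}u(t)\|_2+\|A_j(P_{>L}u)\|_{\ell^2}&\lesssim\|P_{>L}u_0\|_2+Y(L),\label{d1}\\
\|Z_j(P_{>L}u)\|_{\ell^2}&\lesssim\|P_{>L}u_0\|_2+L^{-\nu}Y(L).\label{d2}
\end{align}
The case $s=0$ follows from \eqref{d1} and \eqref{lts}.

Let $s>0$ and $L\ge N_0$, and put $z=P_{>L}u$ and $v_0=P_{\le K}u$. We have $P_{>3L}F(u-z)=0$. Every term of $F(u)-F(u-z)-\B(v_0,v_0;z)$ contains $z$ and a further factor whose $L^2$ norm is at most $\eps_0$. By \eqref{trij} and Lemma~\ref{lowlow},
\[
f_j(3L)\lesssim\eps_0A_j(z)+C_KZ_j(z).
\]
For small $\eps_0$ and large $N_0$, the bounds \eqref{d1} and \eqref{d2} now imply
\[
Y(3L)\le\tfrac16Y(L)+C_K\|P_{>L}u_0\|_2 .
\]
Take $L=L_i=3^iN$, multiply by $L_{i+1}^s$, and iterate. Since $3^s/6<1/2$, this gives
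\[
\|L_i^sY(L_i)\|_{\ell^2(i\ge0)}\lesssim_KN^sY(N)+\|P_{>N}u_0\|_{H^s}.
\]
Finally, $\|P_{>N}u(t)\|_{H^s}^2\lesssim\sum_iL_i^{2s}\|P_{>L_i}u(t)\|_2^2$. The claim follows from \eqref{d1} and \eqref{lts}.
\end{proof}

From now on $\eps_0$, $K$ and $N_0$ are fixed, and constants may depend on them.

\section{Estimate of the truncated energy}\label{sec5}

\begin{theorem}\label{energy}
In the setting of Theorem~\ref{LTS}, let $N\ge9$ and $v=P_{\le N}u$. Then, for $0\le t\le n$,
\[
|E(v(t))-E(v(0))|\lesssim N^2\Bigl(\|h\|_2^2+n\,e^{-2(N/9N_0)^\theta}\Bigr).
\]
\end{theorem}

\begin{proof}
We have $iv_t=-\Delta v+P_{\le N}F(u)$. Pairing with $v_t$ gives $(-\Delta v,v_t)=-(F(u),v_t)$, and therefore
\begin{equation}\label{dE}
\frac d{dt}E(v)=(F(v)-F(u),v_t).
\end{equation}
Let $a(t)=\|P_{>N/9}u(t)\|_X$. For $L\ge N/9$, both $P_{>L}u$ and $P_{>L}v$ have $X$ norm $O(a)$. The difference $F(u)-F(v)$ is a sum of three terms $\T(\cdot,\cdot,\cdot)$. In each of them one factor is $P_{>N}u$ and the other two belong to $\{u,v\}$. We split $v_t$ in \eqref{dE} at frequency $N/3$.

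\textbf{The contribution of $P_{>N/3}v_t$.}
Lemma~\ref{tri} gives $\|F(u)-F(v)\|_{X'}\lesssim a$. It also gives
\[
\|P_{>N/3}F(u)\|_{X'}=\bigl\|P_{>N/3}\bigl(F(u)-F(P_{\le N/9}u)\bigr)\bigr\|_{X'}\lesssim a .
\]
By Bernstein's inequality, $P_{\le N}$ maps $L^{r_0'}$ to $L^{r_0}$ with norm $O(N^{2d\mu_0})$, and $2d\mu_0<2$. The equation for $v$ then shows that $\|P_{>N/3}v_t\|_X\lesssim N^2a$. This contribution is thus $O(N^2a^2)$.

\textbf{The contribution of $P_{\le N/3}v_t$.}
In each of the three terms, split the two factors from $\{u,v\}$ at frequency $N/3$. If both are low, the Fourier transform of the term vanishes on $(-N/3,N/3)^d$, so its pairing with $P_{\le N/3}v_t$ is zero. Every other piece has two factors whose $X$ norm is $O(a)$. We place the third factor and $P_{\le N/3}v_t$ in $L^2$. By \eqref{form} and \eqref{vt}, this contribution is $O(N^2a^2)$ as well.

We have shown that $|\frac d{dt}E(v)|\lesssim N^2a(t)^2$. Since $q>2$,
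\[
\int_0^na(t)^2\,dt\le\sum_{j=0}^{n-1}A_j(P_{>N/9}u)^2 ,
\]
and \eqref{lts} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{apriori}}\label{sec6}

Take $\eps_1=\eps_0/2$ as in Section~\ref{sec4}, and $N_1=9N_0$. Let $h=u_0-\varphi$. The choice of $N$ gives $N\ge9N_0$ and
\[
e^{-(N/N_0)^\theta}\le e^{-(N/9N_0)^\theta}=\frac\delta n .
\]
By \eqref{tail}, $\|P_{>N}\varphi\|_{H^1}\lesssim\delta$. Therefore
\[
\|v(0)-\varphi\|_{H^1}\le\|P_{\le N}h\|_{H^1}+\|P_{>N}\varphi\|_{H^1}\lesssim N\delta,
\qquad\|P_{>N}u_0\|_{H^s}\lesssim\delta .
\]
Theorem~\ref{energy} gives the remaining bound in \eqref{ap1}. Corollary~\ref{Hs}, applied with the exponents $0$ and $s$, gives \eqref{ap2}. This proves Theorem~\ref{apriori}, and with it Theorems~\ref{main1} and~\ref{main2}. \qed

\appendix
\section{Variational analysis}\label{app}

The following lemma is a standard application of concentration-compactness \cite{Lions}. We include the proof because we need it for masses that are only asymptotically at most $m$.

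\begin{lemma}\label{var}
Let $f_n\in H^1$ satisfy $\limsup M(f_n)\le m$ and $\limsup E(f_n)\le I(m)$. After translations, a subsequence converges in $H^1$ to an element of $\G$.
\end{lemma}

\begin{proof}
Write $V(f)=\int(w*|f|^2)|f|^2\,dx$. By \eqref{young} and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
|V(f)|\lesssim\|f\|_2^2\|f\|_{r_0}^2\lesssim M(f)^{2-d\mu_0}\|\nabla f\|_2^{2d\mu_0}.
\end{equation}
As $d\mu_0<1$, the infimum $I(m)$ is finite and $(f_n)$ is bounded in $H^1$. For $\lambda\ge1$ we have $E(\sqrt\lambda f)\le\lambda^2E(f)$, and hence
\begin{equation}\label{sub}
E(f)\ge(M(f)/m)^2I(m)\qquad\text{if }M(f)\le m .
\end{equation}

Since $I(m)<0$, \eqref{GN} shows that $\|f_n\|_{r_0}$ stays away from zero. By Lions' vanishing lemma \cite{Lions}, we may translate and pass to a subsequence so that $f_n\rightharpoonup\varphi\ne0$ in $H^1$. Put $g_n=f_n-\varphi$. By local compactness, $\varphi\bar g_n\to0$ in $L^1$ and $|g_n|^2\rightharpoonup0$ in $L^{p_2'}$. Since $w*|\varphi|^2$ lies in $L^{p_2}$ and $w*(|f_n|^2+|g_n|^2+|\varphi|^2)$ is bounded in $L^\infty$, it follows that
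\[
M(f_n)=M(\varphi)+M(g_n)+o(1),\qquad E(f_n)=E(\varphi)+E(g_n)+o(1).
\]
Let $a=M(\varphi)/m\in(0,1]$. By \eqref{sub}, $I(m)\ge(a^2+(1-a)^2)I(m)$, which forces $a=1$. Thus $g_n\to0$ in $L^2$, and $V(g_n)\to0$ by \eqref{GN}. We conclude that
\[
E(\varphi)+\tfrac12\limsup\|\nabla g_n\|_2^2\le I(m).
\]
So $\varphi\in\G$ and the convergence is strong.
\end{proof}

In particular, $\G$ is nonempty and bounded in $H^1$. Each $\varphi\in\G$ satisfies the Euler--Lagrange equation $-\Delta\varphi+F(\varphi)=-\omega\varphi$. Pairing it with $\varphi$ gives $\omega m=\|\nabla\varphi\|_2^2-4I(m)>0$. Hence $e^{i\omega t}\varphi$ solves \eqref{H} with $\omega>0$, and $\G$ is invariant under the flow.

\end{document}
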